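\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for colorful bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit colorful bin packing, where items with sizes and colors are packed online into unit bins, and neighboring items of a bin must differ in color. D\'osa and Epstein proved that their algorithm {\sc Balanced-Pseudo} has an absolute competitive ratio of $4$, and that no deterministic algorithm has an asymptotic competitive ratio below $2$, even for two colors. We give short, self-contained proofs of both results. The upper bound follows from one telescoping sum. The lower bound uses phases of just two items, and counts bins by their first items. In addition, we show that changing the quantity maximized by the algorithm gives a short proof of the later upper bounds of B\"ohm, Sgall, and Vesel\'y: $\lceil 3\,\OPT/2\rceil$ bins for zero size items, and a ratio of $3.5$ in general.
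\end{abstract}

\section{Introduction}
An input for colorful bin packing is a sequence of items $1,\ldots,n$, where $n\geq 1$ and item $t$ has a size $s_t\in[0,1]$ and a color $c_t$. The items are placed into bins in this order. A packing is valid if the load (total size) of every bin is at most $1$, and no item is placed directly on an item of its own color. The cost of a packing is its number of bins. An online algorithm places each item before seeing the next one, and it does not know the set of colors. All algorithms here are deterministic.

Let $\OPT$ be the minimum cost of a valid packing; the offline solution also has to respect the order of the items. The absolute competitive ratio of an algorithm is the supremum of its cost divided by $\OPT$. Restricting the supremum to inputs with $\OPT\geq K$ and letting $K$ grow gives the asymptotic competitive ratio.

The case of two colors, black and white bin packing, was introduced by Balogh et al.~\cite{BW}. They gave a lower bound of about $1.7213$, and a $3$-competitive algorithm, Pseudo, that first groups the items without regard to their sizes and then splits each group into bins. D\'osa and Epstein~\cite{DE} considered any number of colors and obtained two main results. The first is that a variant of Pseudo, called {\sc Balanced-Pseudo} ($BaP$), has absolute and asymptotic competitive ratios of exactly $4$ (and exactly $2$ for zero size items). The second is an asymptotic lower bound of $2$ for every algorithm, already for two colors. Independently, B\"ohm, Sgall, and Vesel\'y~\cite{BSV} designed a more involved algorithm that uses at most $\lceil 3\,\OPT/2\rceil$ bins for zero size items, which is best possible for $\OPT\geq 2$. They derived a $3.5$-competitive algorithm for arbitrary items, and proved a lower bound of $2.5$ for three colors. The two groups later wrote a joint article~\cite{BDESV}. Our comparisons of proofs refer to the arXiv papers~\cite{DE,BSV}.

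We prove both main results of~\cite{DE} in full, relying on no earlier result. The analysis of $BaP$ in~\cite{DE} is an induction over phases, with three lemmas and a distinction by parity. One of those lemmas examines the last time in a phase at which a given color holds at most half of the pseudo-bins. We use this idea once, for the entire input, with a threshold determined by the \emph{final} number of pseudo-bins. The phases, the induction, and the cases are then unnecessary. For tightness, \cite{DE} has one example that needs many colors and another that needs a specific tie-breaking rule. We give a single example, of a similar type, that needs neither.

Our lower bound keeps the mechanism of~\cite{DE}: black items shrink geometrically, and a black item that joins an existing bin is answered by a huge white item. The original construction has four types of items and up to five items per phase, and its analysis follows the number of black bins by induction. In ours, a phase is one black item and one white item, and the colors at the tops of the algorithm's bins play no role.

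Section~\ref{alg} contains the analysis of $BaP$. It ends with a modified algorithm that attains the upper bounds of~\cite{BSV}; the other proofs do not depend on that part. The lower bound is proved in Section~\ref{lb}.

\section{Algorithms}\label{alg}

\subsection{The algorithm $BaP$}
The algorithm of~\cite{DE} assigns items to \emph{pseudo-bins}, which have unlimited capacity. The color of a pseudo-bin is the color of its latest item, and $N_c$ denotes the current number of pseudo-bins of color $c$. We say that an item \emph{covers} $c$ if it is assigned to a pseudo-bin of color $c$.

When item $t$ arrives and no pseudo-bin has a color other than $c_t$, the item opens a new pseudo-bin. Otherwise, it covers a color $g\neq c_t$ with maximum $N_g$. All ties are broken arbitrarily. Each pseudo-bin is split into bins by Next Fit: the item joins the last bin of its pseudo-bin if it fits there, and otherwise it starts a new last bin. The resulting packing is valid.

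\subsection{Analysis}
While a color holds a strict majority of the pseudo-bins, it gains a pseudo-bin with each item of this color and loses one with each other item. Thus, it can grow from half of the pseudo-bins to all of them only if the input has a large surplus of this color, and such a surplus is costly for every packing.

An \emph{interval} is a set of consecutive items of the input. The \emph{discrepancy} $\Delta_c(I)$ of an interval $I$ is the number of its items of color $c$ minus the number of its other items. The next lemma is the usual discrepancy bound~\cite{BW,DE,BSV}, stated so that it also serves in Section~\ref{lb}.

\begin{lemma}\label{disc}
In any valid packing, there are at least $\Delta_c(I)$ bins whose first item from $I$ has color $c$. In particular, $\OPT\geq\Delta_c(I)$.
\end{lemma}
\begin{proof}
Consider the items of $I$ in one bin. Each of them that has color $c$, unless it is the first, lies directly on an item of $I$ of another color. So the bin contributes at most $1$ to $\Delta_c(I)$ if the first has color $c$, and at most $0$ otherwise.
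\end{proof}

The following statement is Theorem~3 of~\cite{DE}, written in terms of discrepancy.

\begin{theorem}\label{main}
If item $y$, of color $c$, opens the $m$th pseudo-bin of $BaP$, then some interval $I$ ending with $y$ has $\Delta_c(I)\geq\frac{m+1}2$.
\end{theorem}
\begin{proof}
Let $a_t$ be the value of $N_c$ after $t$ items, so $a_0=0$ and $a_y=m$. Let $x<y$ be the largest index with $a_x\leq\frac{m-1}2$, and consider an item $t$ of $I=\{x+1,\ldots,y\}$. If $c_t=c$, then $a_t=a_{t-1}+1$. If $c_t\neq c$, then $a_{t-1}\geq a_t>\frac{m-1}2$. At most $m-1$ pseudo-bins exist when $t$ arrives, so $c$ holds a strict majority, $t$ covers $c$, and $a_t=a_{t-1}-1$. Summing over $I$ gives $\Delta_c(I)=a_y-a_x\geq\frac{m+1}2$.
\end{proof}

Sizes are handled by the standard pairing argument for Next Fit, as in~\cite{BW,DE}.

\begin{corollary}\label{four}
$BaP$ uses at most $2\,\OPT-1$ bins for zero size items, and at most $4\,\OPT-3$ bins for arbitrary items.
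\end{corollary}
\begin{proof}
Let $k$ be the final number of pseudo-bins, which is the cost for zero size items. Theorem~\ref{main} and Lemma~\ref{disc} give $k\leq 2\,\OPT-1$. In every pseudo-bin, pair the first bin with the second, the third with the fourth, and so on. Each pair has a load above $1$, so there are fewer than $\OPT$ pairs. At most $k$ bins are unpaired, and the cost is at most
\begin{equation}\label{nf}
k+2(\OPT-1).
\end{equation}
Substituting the bound on $k$ proves the claim.
\end{proof}

The next example shows that the ratios $2$ and $4$ are exact, both absolutely and asymptotically.

\begin{proposition}\label{tight}
For every $M\geq1$ there are two inputs with three colors on which, however ties are broken, $BaP$ performs as follows. On the first, all sizes are zero, $\OPT=M+1$, and it uses $2M$ bins. On the second, $M+1\leq\OPT\leq M+2$, and it uses at least $4M$ bins.
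\end{proposition}
\begin{proof}
Let $\eps=\frac1{4M}$, and write $W_s$, $R_s$, $B_s$ for a white, red, or blue item of size $s$. Present $W_\eps$, and then for $k=1,\ldots,2M-1$ present the phase
\[
\underbrace{R_0,\ldots,R_0}_{r},\ B_\eps,\ \underbrace{W_0,\ldots,W_0}_{r},\ W_\eps,
\qquad\text{where } r=\lfloor k/2\rfloor+1\leq\min\{k,M\}.
\]
Suppose that phase $k$ starts with $k$ pseudo-bins, all white, as is true for $k=1$. The red items give red a strict majority, so $B_\eps$ covers red. The $r$ items $W_0$ make all pseudo-bins white again, and $W_\eps$ opens another one. Thus we end with $2M$ white pseudo-bins. The total size is below $1$, so each of them is a single bin, and its load is at least $\eps$.

Offline, the items of size $\eps$ alternate in color and share one bin. The zero size items go into $M$ other bins, $r$ of which receive $R_0,W_0$ in each phase. The last $M+1$ items are white, so $\OPT=M+1$. Replacing all sizes by zero gives the first input.

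For the second input, keep the sizes and append $M$ copies of $R_1,W_\eps,B_\eps,W_0$. Each white item must join the pseudo-bin of the preceding item, as this is the only one that is not white. The last bin of every pseudo-bin always has a positive load, so $R_1$ opens a bin, and then $W_\eps$ opens another. Hence the cost is at least $4M$. Offline, each of the $M$ bins of load zero receives one pair $R_1,W_0$, and the new items of size $\eps$ share one additional bin.
\end{proof}

\subsection{A modified algorithm}
Following~\cite{BSV}, let $d_c$ be the maximum of $\Delta_c(I)$ over all suffixes $I$ of the items seen so far, including the empty suffix. An item of color $c$ increases $d_c$ by $1$, and any other item changes it to $\max\{d_c-1,0\}$. By Lemma~\ref{disc}, $0\leq d_c\leq\OPT$. Define the \emph{score} of $c$ as
\[
f_c=2N_c-d_c .
\]
We make one change to $BaP$: among the colors $g\neq c_t$ with $N_g>0$, item $t$ covers one of maximum score, where scores are taken just before $t$ arrives.

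The bounds below and invariant~(a) in the proof are due to~\cite{BSV}. The algorithm there has a separate rule for the case of two frequent colors, and (as we recall) the analysis of that case also weighs $2N_c$ against $d_c$. Maximizing the score makes it unnecessary to single out that case.

\begin{theorem}
The modified algorithm opens at most $\lceil 3\,\OPT/2\rceil$ pseudo-bins. Consequently, by~(\ref{nf}), its absolute competitive ratio is at most $3.5$.
\end{theorem}
\begin{proof}
Let $h=\lceil\OPT/2\rceil$. We show that at all times, for all distinct colors $b$ and $c$,
\[
\text{(a)}\quad N_c\leq d_c+h, \qquad\qquad \text{(b)}\quad f_b+f_c\leq 4h+1 .
\]
Just after a pseudo-bin is opened, all pseudo-bins have one color. So as long as (a) has held, their number is at most $\OPT+h=\lceil 3\,\OPT/2\rceil\leq 3h$. Both invariants hold initially. Assume that they have held so far, and let primes denote values after the next item.

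Invariant (a) is preserved if the item has color $c$ or covers $c$. Otherwise $N'_c=N_c$, and (a) can fail only if $N_c=d_c+h$ and $d_c\geq1$. But then $f_c=d_c+2h\geq 2h+1$, all other scores are at most $2h$ by (b), and the item does cover $c$.

For (b), note that every score grows by at most $1$, and the score of a covered color drops by at least $1$. So we may assume that neither $b$ nor $c$ is covered and, by symmetry, that the item does not have color $c$. By (a), $f'_b\leq f_b+1\leq N_b+h+1$, and it remains to show that $f'_c\leq 3h-N_b$. If $N_c=0$, this holds as $f'_c\leq 0$. Otherwise $c$ was available, so the item covers a third color $g$ with $f_c\leq f_g\leq 2N_g$, and
\[
f'_c\leq\min\{2N_c,\,2N_g+1\}\leq N_c+N_g\leq 3h-N_b. \qedhere
\]
\end{proof}

\section{A lower bound for two colors}\label{lb}
We force the algorithm to start many bins with white items, while every offline bin starts with a black item and ends with a white one. A final batch of black items then fits on top of the offline bins. However, it creates a surplus of black, and by Lemma~\ref{disc}, bins that start with white cannot absorb any of this surplus.

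\begin{theorem}\label{two}
For every online algorithm and every $M\geq2$, there is an input of black and white items with $\OPT=M$ on which the algorithm uses at least $2M-1$ bins. Thus, its asymptotic competitive ratio is at least $2$.
\end{theorem}
\begin{proof}
Phase $i=1,2,\ldots$ starts with a black item of size $3^{-i}$. If the algorithm opens a new bin for it, a white item of size $3^{-i}$ follows, and the phase is called \emph{small}. Otherwise, a white item of size $1-3^{-i}$ follows, and the phase is called \emph{large}. As soon as there have been $M-1$ large phases or $2M-1$ phases in total, the input ends with $M$ black items of size zero.

Offline, each large phase fills one bin, and all small phases share one bin, since $2\sum_{i\geq1}3^{-i}=1$. These are at most $M$ bins, all ending with white items, so $M$ bins suffice also for the last $M$ items, one per bin. No two of these last items can share a bin, so $\OPT=M$.

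When the white item of a large phase $i$ arrives, every bin of the algorithm contains an item of an earlier phase. Its load therefore exceeds $3^{-i}$, and the white item opens a new bin. Hence every phase, small or large, opens a bin, and we are done if there are $2M-1$ phases. Otherwise there are $M-1$ large phases, and so at least $M-1$ bins start with a white item. The whole input has $M$ more black items than white items, so by Lemma~\ref{disc}, at least $M$ other bins start with a black item.
\end{proof}

Zero sizes are only a convenience here. With $\eta=3^{-2M}$, the same proof applies if the last $M$ items have size $\eta$ and the white item of a large phase $i$ has size $1-3^{-i}-\eta$. Indeed, the small phases have a total size of at most $1-3\eta$, and every item preceding phase $i$ is larger than $3^{-i}+\eta$.

\end{document}
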